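# Short Proofs for Decision Problems in Information Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abo Khamis, Kolaitis, Ngo, and Suciu showed that a conditional information inequality valid for all almost-entropic functions follows from unconditional ones, up to an arbitrarily small error. They used this to place several validity problems in the arithmetical hierarchy. We give short proofs of these results. Their theorems on conditional and max-inequalities all follow from minimizing one sum of squares. Their $\Pi^0_3$ and $\Sigma^0_2$ bounds need no duality: the first follows from a convergent subsequence, and the second from a small perturbation. The new proofs also dispense with the tightness and group-balance hypotheses.

## 1 Introduction

Pippenger [10] asked which laws govern the joint entropies of finitely many random variables. Zhang and Yeung [17] showed that Shannon's inequalities are not the whole answer. Kaced and Romashchenko [6] later showed that some conditional laws do not follow from any single unconditional one.

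Abo Khamis, Kolaitis, Ngo, and Suciu [1] studied the associated decision problems. Their central theorem moves the antecedents of a conditional inequality into its consequent, at the price of an error term that disappears when the antecedents have "slack". A companion theorem replaces a maximum by a convex combination. The proofs use dual cones, the bipolar theorem, a closedness lemma of Studený [13], an induction on the antecedents, and a separation lemma. Two of the complexity results also use a theorem on rational multipliers.

In this paper, we derive the central theorem and its companion together from one elementary lemma (Theorem 4). We then prove the four main complexity results of [1] without using multipliers at all.

1. Validity of a monotone Boolean information constraint is in $\Pi^0_1$ (Theorem 2).
2. Validity of any Boolean information constraint is in $\Pi^0_3$ (Theorem 5). In [1], this is shown for conditional inequalities with tight antecedents.
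3. When the antecedents have slack, validity is a $\Pi^0_1$ condition (Theorem 6). In [1], the bound is $\Sigma^0_2$ and requires group balance.
4. Validity of max-inequalities, group balanced or not, is many-one equivalent to validity of linear inequalities (Theorem 8 and Proposition 9).

The simplification lies in Theorems 4, 5 and 6, and in the recognizability bound of Section 5. The proof of (1) is that of [1].

For (4), the argument in [1] has a gap, explained in Section 6, and a reduction for general max-inequalities is needed. Such a reduction was found by Comer [4], using one-time pads. The result and that idea are due to Comer. We give a compact, self-contained version, which is computable but, unlike Comer's, is not claimed to run in polynomial time. Chen [2] has shown that validity of linear inequalities is $\Pi^0_1$-complete, which also yields (4), through a simulation of Turing machines. Our proofs use neither result.

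The error term goes back to Kenig and Suciu [7], and Suciu's survey [14, Section 9.5] also treats it through conic hulls. The tools that replace this approach are classical. Lemma 3 is a theorem of the alternative of the kind proved by Ville and by Fan, Glicksberg, and Hoffman [5]. Its proof is the quadratic penalty method, as in McShane [9]. Slack is Slater's condition, and bounding multipliers at a Slater point is standard in convex optimization.

As in [1], the results on conditional constraints concern almost-entropic functions. For unconditional constraints, entropic and almost-entropic validity coincide.

## 2 Background and Notations

Random variables have finite domains, and logarithms are in base 2. We identify $V=[n]$, where $n\ge1$, with a set of variables $X_1,\dots,X_n$. A joint distribution has the *entropic vector* $\mathbf h=(h(\alpha))_{\alpha\subseteq V}$, where $h(\alpha)=H(X_i:i\in\alpha)$. Juxtaposition denotes union, and
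$$h(A|B)=h(AB)-h(B),\qquad I(A;Y|B)=h(A|B)-h(A|BY).$$

The set of entropic vectors is $\Gamma_n^*$. Its closure $\overline\Gamma_n^*$, the set of *almost-entropic* vectors, is a closed convex cone [16]. Its members satisfy $0\le h(\alpha)\le h(V)$. Hence the slice
$$\mathcal S=\{\mathbf h\in\overline\Gamma_n^*\mid h(V)=1\}$$
is nonempty, compact and convex, and every nonzero almost-entropic vector has a positive multiple in $\mathcal S$.

For a distribution $\Omega$ with rational probabilities, let $\mathbf h^\Omega$ be its entropic vector. By continuity of entropy, these vectors are dense in $\overline\Gamma_n^*$. Their coordinates are rational linear combinations of logarithms of positive rationals. The sign of such a combination is decidable: clear denominators, exponentiate, and compare the resulting rational number with 1.

Section 4.3 uses Shannon's source coding theorem [11] in the following form. Its standard proof is in Appendix A.

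**Fact 1.** *Let $(A^t,B^t)$ consist of $t$ independent copies of a pair $(A,B)$. There is a function $F$ of $(A^t,B^t)$, whose values are bit strings of a fixed length $tH(A|B)+o(t)$, such that $H(A^t|B^tF)=o(t)$.*

## 3 Boolean Information Constraints

A *Boolean information constraint* applies a Boolean function to finitely many inequalities $\mathbf c\cdot\mathbf h\ge0$. It is *valid* if it holds on $\overline\Gamma_n^*$. Passing to conjunctive normal form, it suffices to study a clause
$$\bigwedge_{i\in[k]}\mathbf c_i\cdot\mathbf h\ge0\ \Longrightarrow\ \bigvee_{j\in[\ell]}\mathbf d_j\cdot\mathbf h\ge0. \tag{1}$$
We assume $\ell\ge1$, since otherwise the clause fails at $\mathbf h=\mathbf 0$. In decision problems all coefficients are integers.

A clause with $k=0$ is a *max-inequality*, $\max_j\mathbf d_j\cdot\mathbf h\ge0$, and a monotone constraint is a conjunction of these. The validity problem for max-inequalities is MaxIIP, and its case $\ell=1$ is IIP.

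We recall three notions from [1].

- The antecedents are *tight* if each $\mathbf c_i\cdot\mathbf h\le0$ is valid.
- The antecedents have *slack* if some $\mathbf h_0\in\overline\Gamma_n^*$ satisfies $\mathbf c_i\cdot\mathbf h_0>0$ for all $i$. This holds vacuously when $k=0$.
- Let $h^{(i)}(\alpha)$ be 1 if $i\in\alpha$, and 0 otherwise. The set $\{\mathbf d_1,\dots,\mathbf d_\ell\}$ is *group balanced* if the matrix $(\mathbf d_j\cdot\mathbf h^{(i)})_{j,i}$ has rank $\ell-1$, and some nonzero, non-negative combination $\mathbf h^{(*)}$ of the $\mathbf h^{(i)}$ is orthogonal to every $\mathbf d_j$. This is decidable by linear programming.

## 4 Placing the Validity Problems in the Arithmetical Hierarchy

### 4.1 Unconditional Constraints

**Theorem 2** ([1, Theorem 7])**.** *MaxIIP is in $\Pi^0_1$. So is validity of monotone constraints, whether over $\Gamma_n^*$ or over $\overline\Gamma_n^*$.*

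*Proof.* The condition $\max_j\mathbf d_j\cdot\mathbf h<0$ is open. By density, it holds somewhere in $\overline\Gamma_n^*$ if and only if it holds at some $\mathbf h^\Omega\in\Gamma_n^*$. We can enumerate all $\Omega$ and decide the condition for each. ∎

### 4.2 Conditional Constraints

**Removing the Antecedents.** The only convexity lemma we need is the following.

**Lemma 3.** *Let $f_1,\dots,f_m$ be affine functions on a nonempty compact convex set $S\subseteq\mathbb R^N$. Suppose that at each point of $S$ at least one of them is positive. Then there are weights $w_1,\dots,w_m>0$ such that $\sum_sw_sf_s>0$ on $S$.*

*Proof.* Write $u^+=\max(u,0)$. Let $\mathbf x_0$ minimize the differentiable function $\sum_s(f_s(\mathbf x)^+)^2$ over $S$, and put $w_s=f_s(\mathbf x_0)^+$. For $\mathbf x\in S$, the derivative at $\mathbf x_0$ in the direction $\mathbf x-\mathbf x_0$ is non-negative. This derivative is $2\sum_sw_s(f_s(\mathbf x)-f_s(\mathbf x_0))$, so
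$$\sum_sw_sf_s(\mathbf x)\ \ge\ \sum_sw_sf_s(\mathbf x_0)\ =\ \sum_sw_s^2\ >\ 0.$$
The $f_s$ are bounded on $S$, so the sum stays positive if we add a small positive constant to every weight. ∎

**Theorem 4.** *For real vectors $\mathbf c_i,\mathbf d_j$, the following statements are equivalent.*

*(a) The clause (1) is valid.*

*(b) For every $\varepsilon>0$ there are a probability vector $\boldsymbol\mu$ and numbers $\lambda_i\ge0$ such that*
$$\forall\mathbf h\in\overline\Gamma_n^*:\qquad\sum_j\mu_j\,\mathbf d_j\cdot\mathbf h+\varepsilon h(V)\ \ge\ \sum_i\lambda_i\,\mathbf c_i\cdot\mathbf h. \tag{2}$$

*(c) There is a probability vector $\boldsymbol\mu$ such that $\sum_j\mu_j\,\mathbf d_j\cdot\mathbf h\ge0$ for every $\mathbf h\in\overline\Gamma_n^*$ that satisfies the antecedents.*

*Moreover, if the antecedents have slack, then (b) may be read with $\varepsilon=0$.*

*Proof.* (a)⇒(b). At each $\mathbf h\in\mathcal S$, either an antecedent fails or a consequent holds. So one of the functions $-\mathbf c_i\cdot\mathbf h$ and $\mathbf d_j\cdot\mathbf h+\varepsilon$ is positive there. Lemma 3 gives them positive weights $\lambda_i$ and $\mu_j$, which we scale so that $\sum_j\mu_j=1$. This proves (2) on $\mathcal S$, and hence on the whole cone by homogeneity.

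(b)⇒(c). Let $\varepsilon\to0$ along a sequence on which $\boldsymbol\mu$ converges. If $\mathbf h$ satisfies the antecedents, the right side of (2) is non-negative, and so is the limit of the left side.

(c)⇒(a). A maximum is at least an average.

Finally, let $\mathbf h_0$ witness slack. For $\varepsilon\le1$, evaluating (2) at $\mathbf h_0$ gives
$$0\le\lambda_i\le\frac{\max_j\mathbf d_j\cdot\mathbf h_0+h_0(V)}{\mathbf c_i\cdot\mathbf h_0}.$$
So the $\lambda_i$ also converge along a subsequence, and the limit of (2) is (2) with $\varepsilon=0$. Conversely, that inequality implies (b). ∎

The equivalence (a)⇔(c) is [1, Theorem 16]. For $\ell=1$, the equivalence (a)⇔(b) with its slack case is [1, Corollary 10].

Theorem 9 of [1] moves only the last antecedent. It says that, for $\ell=1$, validity is equivalent to
$$\forall\varepsilon>0\ \exists\lambda\ge0\ \forall\mathbf h\in\overline\Gamma_n^*:\quad\bigwedge_{i<k}\mathbf c_i\cdot\mathbf h\ge0\ \Rightarrow\ \mathbf d_1\cdot\mathbf h+\varepsilon h(V)\ge\lambda\,\mathbf c_k\cdot\mathbf h,$$
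with $\varepsilon=0$ under slack. This follows from (2) by dropping the non-negative terms with $i<k$. For the converse, let $\varepsilon\to0$.

The complexity bounds are simpler still, because a clause can be compared directly with max-inequalities.

**Arbitrary Antecedents.** For positive integers $p,q$, let $M_{p,q}$ be the max-inequality formed from the $\ell+k$ expressions
$$p\,\mathbf d_j\cdot\mathbf h+h(V)\quad(j\in[\ell]),\qquad\qquad-q\,\mathbf c_i\cdot\mathbf h-h(V)\quad(i\in[k]).$$

**Theorem 5.** *The clause (1) is valid if and only if for every $p$ there is a $q$ such that $M_{p,q}$ is valid. Hence validity of Boolean information constraints is in $\Pi^0_3$.*

*Proof.* Suppose that, for some $p$, each $M_{p,q}$ fails at some $\mathbf h_q$, which we scale into $\mathcal S$. Then $\mathbf d_j\cdot\mathbf h_q<-1/p$ and $\mathbf c_i\cdot\mathbf h_q>-1/q$ for all $i,j$. Any limit point of the $\mathbf h_q$ violates (1).

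Conversely, suppose that $\mathbf h\in\mathcal S$ violates (1). Choose $p$ with $\mathbf d_j\cdot\mathbf h<-1/p$ for all $j$. Then $\mathbf h$ violates $M_{p,q}$ for every $q$.

By Theorem 2, the criterion consists of $\forall p\,\exists q$ followed by a $\Pi^0_1$ predicate. ∎

Tightness is a $\Pi^0_1$ condition, so the valid clauses with tight antecedents also form a $\Pi^0_3$ set. This gives [1, Corollary 11].

**Antecedents with Slack.** In this case a single max-inequality suffices.

**Theorem 6.** *If the antecedents have slack, then (1) is valid if and only if the following is valid:*
$$\max(\mathbf d_1\cdot\mathbf h,\dots,\mathbf d_\ell\cdot\mathbf h,\,-\mathbf c_1\cdot\mathbf h,\dots,-\mathbf c_k\cdot\mathbf h)\ge0. \tag{3}$$
*Hence, on such clauses, validity is a $\Pi^0_1$ condition.*

*Proof.* A vector that violates (3) violates (1). If $\mathbf h$ violates (1) and $\mathbf h_0$ witnesses slack, then $\mathbf h+\delta\mathbf h_0$ violates (3) for small $\delta>0$. Now apply Theorem 2. ∎

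For $k\ge1$, slack says that $\max_i(-\mathbf c_i\cdot\mathbf h)\ge0$ is not valid, which is a $\Sigma^0_1$ condition. So the set of valid clauses with slack is the intersection of a $\Sigma^0_1$ set and a $\Pi^0_1$ set. It lies in $\Sigma^0_2\cap\Pi^0_2$, with or without the decidable requirement of group balance. This gives [1, Corollary 14].

**Example 7.** Put $e(X,Y)=2h(XY)-h(X)-h(XYZ)$, and define $e(Y,Z)$ and $e(Z,X)$ cyclically. The clause
$$e(X,Y)\le0\ \wedge\ e(Y,Z)\le0\ \Rightarrow\ e(Z,X)\ge0$$
of [1, Example 15] has slack, witnessed by $2\mathbf h^{(X)}+\mathbf h^{(Z)}$. Here (3) reads $\max(e(X,Y),e(Y,Z),e(Z,X))\ge0$, which is the inequality of Kopparty and Rossman [8].

### 4.3 From MaxIIP to IIP

The idea, due to Comer [4], is to use Shannon's one-time pad [12]. One key can serve each of several lists of messages in turn, and it need only be as long as the longest list. Its entropy therefore plays the role of the maximum.

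**Theorem 8** (Comer [4])**.** *MaxIIP is many-one reducible to IIP.*

*Proof.* Given integer vectors $\mathbf d_1,\dots,\mathbf d_\ell$, put $C=\max_j\|\mathbf d_j\|_1$. Since $-h(\alpha)=h(V|\alpha)-h(V)$, we can write
$$T_j:=\mathbf d_j\cdot\mathbf h+Ch(V)=\sum_ih(A_{ji}|B_{ji}),$$
a finite sum, with repetitions allowed, in which $A_{ji},B_{ji}\subseteq V$.

For each term, introduce new variables $Y_{ji}$ and $W_{ji}$. The letter $V$ still denotes the original variables. Let $Y$ be the set of all the $Y_{ji}$, and let $P_{ji}=\{Y_{j1},\dots,Y_{j,i-1}\}$. Define
$$E_j=\sum_iI(A_{ji};Y_{ji}\mid B_{ji}W_{ji}P_{ji}),\qquad L=h(Y)-Ch(V)+\sum_j(T_j-E_j).$$
We show that $\max_j\mathbf d_j\cdot\mathbf h\ge0$ is valid if and only if the linear inequality $L\ge0$ is valid.

The $i$th term of $E_j$ is at most $h(A_{ji}|B_{ji})$, and also at most $h(Y_{ji}|P_{ji})$. Summing over $i$ gives $E_j\le T_j$ and, by the chain rule, $E_j\le h(Y)$. Therefore, for every $j$,
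$$L\ \ge\ E_j-Ch(V)+(T_j-E_j)\ =\ \mathbf d_j\cdot\mathbf h.$$
This proves one direction.

For the other, take a distribution whose entropic vector $\mathbf h$ has $\max_j\mathbf d_j\cdot\mathbf h<0$. Below, $T_j$ denotes its value at $\mathbf h$. Replace the original variables by $t$ independent copies, which multiplies their entropies by $t$. Let $F_{ji}$ be the code given by Fact 1 for the pair $(A_{ji},B_{ji})$. For each $j$, these codes have total length $tT_j+o(t)$.

Let $R$ be a uniform bit string, independent of the original variables, whose length is the largest of these totals. For each $j$, starting again from the first bit of $R$, cut consecutive blocks $Y_{j1},Y_{j2},\dots$ with the lengths of $F_{j1},F_{j2},\dots$. Put $W_{ji}=F_{ji}\oplus Y_{ji}$.

The pair $(W_{ji},P_{ji})$ is uniform given the original variables, so it is independent of them. Also, $W_{ji}$ and $Y_{ji}$ determine $F_{ji}$. Omitting subscripts on $A,B,F$, the $i$th term of $E_j$ is thus at least
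$$H(A^t|B^t)-H(A^t|B^tF)=t\,h(A|B)-o(t).$$
Hence each difference $T_j-E_j$ in $L$ contributes $o(t)$. Moreover, $H(Y)\le H(R)=t\max_jT_j+o(t)$. Altogether,
$$L\ \le\ t\Big(\max_jT_j-Ch(V)\Big)+o(t)\ =\ t\max_j\mathbf d_j\cdot\mathbf h+o(t),$$
which is negative for large $t$. ∎

The next observation supplies the reverse reduction. It also shows that the group-balanced case is no easier than the general one.

**Proposition 9.** *From any max-inequality one can compute a group-balanced one, with as many expressions as variables, that is valid if and only if the original is.*

*Proof.* Add variables $Z_1,\dots,Z_\ell,U$, and take the $1+n+\ell$ expressions
$$\mathbf d_1\cdot\mathbf h,\qquad\mathbf d_1\cdot\mathbf h-h(X_i)\quad(i\in[n]),\qquad\mathbf d_j\cdot\mathbf h+h(Z_j)\quad(j\in[\ell]).$$
Their maximum is at least $\max_j\mathbf d_j\cdot\mathbf h$, with equality when the $Z_j$ are constant. So validity is unchanged.

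In the matrix that defines group balance, the column of $U$ is zero, so we may take $\mathbf h^{(*)}=\mathbf h^{(U)}$. The first $n+1$ rows span the unit vectors of the $X_i$, and the remaining rows then give those of the $Z_j$. The rank is $n+\ell$, as required. ∎

Thus IIP, MaxIIP, and group-balanced MaxIIP are many-one equivalent. This gives [1, Corollary 17].

## 5 The Recognizability Problem

Here the input is a vector $\mathbf h$ whose coordinates have the form $\frac1c\log\frac ab$, with $a,b,c$ positive integers. The question is whether $\mathbf h\in\overline\Gamma_n^*$. Yashfe [15] proved that this is undecidable. The upper bound in [1] is obtained from rational separating hyperplanes, but the definition of closure is enough.

**Theorem 10** ([1, Theorem 20])**.** *Recognizing almost-entropic vectors is in $\Pi^0_2$.*

*Proof.* We have $\mathbf h\in\overline\Gamma_n^*$ if and only if $\forall p\ \exists\Omega:\ \|\mathbf h-\mathbf h^\Omega\|_\infty<1/p$. Since $1/p=\frac1p\log2$, the inner comparison is decidable by Section 2. ∎

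## 6 Discussion

**Rational multipliers.** Theorem 13 of [1] asserts that if some convex combination of a group-balanced set of $n$ rational vectors is valid, then some rational convex combination is valid. Its proof infers from the rank condition that $\mathbf h^{(*)}$ has positive weight on every variable. The sets in Proposition 9 show that this does not follow. The proof is correct if such positivity is added to the definition.

Without positivity, the assertion fails. Chen [3, Theorem 1] proves that the closed cone generated by any recursively enumerable set of rational vectors is the closure of an integer linear image of some $\overline\Gamma_n^*$. Apply this to the half-plane $u+\sqrt2\,v\ge0$. It gives integer vectors $\mathbf d_1,\mathbf d_2$ whose only valid convex combination has weights in the ratio $1:\sqrt2$.

The set built from them in Proposition 9 has a valid convex combination. A rational one would give a valid rational convex combination of $\mathbf d_1,\mathbf d_2$, after making the new variables constant and dropping the terms $-h(X_i)$. This is impossible. Our proofs avoid the rationality assertion, and they establish the complexity results of [1] with group balance as originally defined.

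**Entropic validity.** Theorems 4, 5 and 6 use the closedness or the convexity of $\overline\Gamma_n^*$, and they make no claim about $\Gamma_n^*$. The $\Pi^0_1$ bound of [1] for conditional independence implication concerns $\Gamma_n^*$ and has a separate proof. For each domain size, the existence of a counterexample is a first-order sentence over the real field, which is decidable by Tarski's theorem. We have no simplification of that argument to offer.

## A Proof of Fact 1

Put $r=\lceil tH(A|B)+t^{2/3}\rceil$. Call $a$ *likely* for $b$ if $\Pr[A^t=a\mid B^t=b]\ge2^{-r}$. Each $b$ has at most $2^r$ likely values. Let $F$ be the $r$-bit index of $A^t$ among the values likely for $B^t$, and the all-zero string if $A^t$ is not among them.

The variable $-\log p(A^t|B^t)$ is a sum of $t$ independent, identically distributed, bounded terms, each of mean $H(A|B)$. By Chebyshev's inequality, it exceeds $r$ with probability $O(t^{-1/3})$. Outside this event, $B^t$ and $F$ determine $A^t$. Fano's inequality then gives $H(A^t|B^tF)\le1+O(t^{-1/3})\cdot O(t)=o(t)$. ∎
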